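\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\mH}{\mathcal H}
\newcommand{\vp}{\varphi}
\newcommand{\mult}{\operatorname{Mult}}
\newcommand{\Alg}{\operatorname{Alg}}

\title[Multiplier bounds in Hardy-Orlicz spaces]
{A short proof of the multiplier bounds in Hardy-Orlicz spaces,
and free interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartmann bounded the multiplier algebra of a Hardy-Orlicz space with
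defining function $\vp$ from below and from above, under growth conditions
on a quotient $\vp(t+\gamma(t))/\vp(t)$. We prove both bounds in a few
lines each, without rearrangements or asymptotic estimates. For the upper
bound it suffices that the quotient tends to infinity, at any rate. The same
argument determines the multipliers exactly when $\vp(t)=e^{t^\alpha}$,
$0<\alpha<1$. We also give a direct construction of free interpolating
sequences that fail the Carleson condition. It works in every Hardy-Orlicz
space contained in no $H^p$, which answers two questions of Hartmann.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disk, $\T$ its boundary, and $m$ normalized Lebesgue
measure on $\T$. Given a convex nondecreasing function
$\vp:\R\to[0,\infty)$ with $\vp(t)/t\to\infty$ as $t\to\infty$, put
$\Phi=\vp\circ\log$ and
\[
 \mH_\Phi=\Big\{f\in N^+:\int_\T\Phi(|f|)\,dm<\infty\Big\},
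\]
where $N^+$ is the Smirnov class. We write $\mult(\mH_\Phi)$ for the set
of holomorphic functions $g$ on $\DD$ with $g\mH_\Phi\subset\mH_\Phi$.
This set is $H^\infty$ for $\vp(t)=e^{pt}$, and it is the whole of
$\mH_\Phi$ when $\vp$ grows like a power.

The main result of Hartmann's paper \cite{H} concerns the intermediate
range. It consists of two inclusions, governed by an increasing function
$\gamma$ through
\begin{equation}\label{defs}
 Q_\gamma(t)=\frac{\vp(t+\gamma(t))}{\vp(t)},\qquad
 \Psi_\gamma=\vp\circ\gamma^{-1}\circ\log .
\end{equation}
If $Q_\gamma$ is bounded at infinity, the algebra generated by
$\mH_{\Psi_\gamma}$ consists of multipliers \cite[Theorem 3.1]{H}. If
$Q_\gamma\ge\log^{1+\varepsilon}\vp$ near infinity, all powers of every
multiplier belong to $\mH_{\Psi_\gamma}$ \cite[Theorem 3.4]{H}.

Our proof of the lower bound ({\bf Theorem \ref{lower}}) is Hartmann's
argument, with its four cases merged into one inequality. The real
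simplification is in the upper bound ({\bf Theorem \ref{upper}}). The proof
in \cite{H} shows that multipliers are stable under decreasing
rearrangement, tests the rearranged multiplier on a fixed function of
almost maximal growth, and inverts the resulting pointwise estimate. The
logarithm in the hypothesis compensates for the loss in that estimate. We
build the test function from the multiplier $g$ itself, by restricting
$\gamma^{-1}(\log|g|)$ to a suitable set. All three steps then disappear,
and the hypothesis weakens to $Q_\gamma\to\infty$. The argument also closes
the gap between the two bounds in the model case of \cite{H}
({\bf Corollary \ref{model}}), and recovers the large spaces with only
bounded multipliers found there ({\bf Proposition \ref{small}}).

The device we use, gluing test functions on sets of prescribed small mass,
is classical. It underlies Krasnosel'ski\u{\i}'s growth condition for
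superposition operators (see \cite{AZ}) and the inclusion theorems for
Orlicz and Musielak-Orlicz classes (see \cite{Mu}). Following Hasumi and
Kataoka \cite{HK}, Hartmann applies it with step functions in
\cite[Proposition 3.3 and Theorem 4.2]{H}. These are the arguments closest
to ours. What we add is that test functions varying with $g$ give the
general upper bound. For Orlicz spaces generated by convex functions,
multipliers were described completely by Le\'snik and Tomaszewski
\cite{LT}, who also adapt the test function to the multiplier. Their proof
uses operator norms, which are not available here since $\Phi$ need not be
convex. None of these results is used below.

In \cite{H} multipliers serve to produce free interpolating sequences
which do not satisfy the Carleson condition. Such sequences are obtained
in \cite[Corollary 6.9]{H} when $\mult(\mH_\Phi)$ contains a Hardy-Orlicz
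space, by means of the Jones-Vinogradov operator, Calder\'on's
interpolation method and a trace theorem for unions of Carleson sequences.
Question 1 of \cite{H} asks whether they exist whenever
$\mH_\Phi\not\subset\bigcup_{p>0}H^p$. Question 2 asks this for spaces
that strictly contain the union and have $H^\infty$ as their multiplier
algebra. {\bf Theorem \ref{interp}} and {\bf Corollary \ref{answer}}
recover Hartmann's result and answer both questions affirmatively, using
only a Lagrange series.

Section \ref{S2} fixes the conventions. The two bounds are proved in
Section \ref{S3}, independently of what follows it. Section \ref{S4} deals
with small multiplier algebras, and Section \ref{S5} with interpolation.
Throughout, $\chi_A$ is the indicator function of $A$, subsets of $\T$ and
functions on $\T$ are measurable, and relations on $\T$ hold almost
everywhere.

\section{Hardy-Orlicz classes}\label{S2}

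A function $\vp$ as in the introduction is called \emph{strongly convex}.
We fix one, and set $\vp(-\infty)=0$ and $\vp(+\infty)=+\infty$. The class
$\mH_\Phi$ is not assumed to be a vector space.

We need only the following textbook facts \cite[Chapter II]{G}. The class
$N^+$ is an algebra, and $N^+\cap L^p(\T)=H^p$ for $0<p\le\infty$. With
$P$ denoting the Poisson integral, every $f\in N^+$ satisfies
\begin{equation}\label{smirnov}
 \log|f(z)|\le P[\log_+|f|](z),\qquad z\in\DD.
\end{equation}
For real $v\in L^1(\T)$ there is an outer function $F_v\in N^+$ with
$\log|F_v|=P[v]$ in $\DD$ and $\log|F_v|=v$ on $\T$. As $t\le\vp(t)$ for
large $t$, it follows that
\begin{equation}\label{outer}
 v:\T\to[0,\infty],\quad \vp(v)\in L^1
 \qquad\Longrightarrow\qquad v\in L^1,\quad F_v\in\mH_\Phi .
\end{equation}
Multipliers belong to $N^+$ because $1\in\mH_\Phi$, and a product of
multipliers is a multiplier.

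\begin{definition}
A \emph{gauge} is a continuous, strictly increasing, unbounded function
$\gamma:[t_0,\infty)\to[0,\infty)$, where $t_0>0$ and $\vp(t_0)>0$.
\end{definition}

We put $\gamma^{-1}(x)=t_0$ for $-\infty\le x\le\gamma(t_0)$. Thus
$x\le\gamma(\gamma^{-1}(x))$, with equality if $\gamma^{-1}(x)>t_0$.
Define $Q_\gamma$ and $\Psi_\gamma$ by \eqref{defs}, and let
$\Psi_\gamma^{[n]}(s)=\Psi_\gamma(s^n)=\vp(\gamma^{-1}(n\log s))$. The
associated classes are defined in the same way as $\mH_\Phi$. Since $m$ is
finite, they do not change when $t_0$ is increased.

In the terminology of \cite{H}, a concave gauge is
\emph{$\tilde\Delta$-admissible} if $Q_\gamma$ is bounded at infinity. It
is \emph{$\tilde\nabla$-admissible} if
$Q_\gamma(t)\ge\log^{1+\varepsilon}\vp(t)$ for some $\varepsilon>0$ and all
large $t$. We shall not need concavity.

\section{Multipliers - the two bounds}\label{S3}

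We start with the lower bound. Here $\Alg(X)$ is the algebra generated by
$X$.

\begin{theorem}\label{lower}
If $\gamma$ is a gauge and $Q_\gamma$ is bounded at infinity, then
\[
 \Alg(\mH_{\Psi_\gamma})\subset\mult(\mH_\Phi).
\]
\end{theorem}

\begin{proof}
By continuity, $Q_\gamma\le c$ on $[t_0,\infty)$ for some $c$. For
$f\in\mH_\Phi$ and $g\in\mH_{\Psi_\gamma}$, put
$u=\max(\log|f|,\gamma^{-1}(\log|g|))$. Then
\[
 \Phi(|fg|)\le\vp(u+\gamma(u))\le c\,\vp(u)
 \le c\,\Phi(|f|)+c\,\Psi_\gamma(|g|)\in L^1,
\]
so $g$ is a multiplier. In particular the constants are multipliers. Since
$\Phi(|f_1+f_2|)\le\Phi(2|f_1|)+\Phi(2|f_2|)$, the class $\mH_\Phi$ is a
vector space, and therefore $\mult(\mH_\Phi)$ is an algebra.
\end{proof}

Next comes the upper bound.

\begin{theorem}\label{upper}
If $\gamma$ is a gauge and $Q_\gamma(t)\to\infty$ as $t\to\infty$, in
particular if $\gamma$ is $\tilde\nabla$-admissible, then
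\[
 \mult(\mH_\Phi)\subset\bigcap_{n\ge1}\mH_{\Psi_\gamma^{[n]}}.
\]
\end{theorem}

We state the gluing step separately, since it will be used again.

\begin{lemma}\label{glue}
For each $g\in\mult(\mH_\Phi)$ there is a constant $C$ such that, for all
$A\subset\T$ and $u:\T\to[0,\infty)$,
\[
 \vp(u+\log|g|)\ge C\vp(u)\ \text{ on }A
 \qquad\Longrightarrow\qquad \int_A\vp(u)\,dm\le1 .
\]
\end{lemma}

\begin{proof}
Otherwise, for every $k\ge1$ there is a counterexample $A_k,u_k$ with
$C=4^k$. Shrink $A_k$ so that $\int_{A_k}\vp(u_k)\,dm=2^{-k}$ (intersect it
with $\{u_k\le N\}$ for a large $N$, and then with a suitable arc). For
$v=\sup_k u_k\chi_{A_k}$ we have
\[
 \int_\T\vp(v)\,dm\le\vp(0)+\sum_{k\ge1}2^{-k}<\infty,
\]
so $F_v\in\mH_\Phi$ by \eqref{outer}. But $gF_v\notin\mH_\Phi$, because for
every $k$
\[
 \int_\T\Phi(|gF_v|)\,dm\ge\int_{A_k}\vp(u_k+\log|g|)\,dm
 \ge4^k2^{-k}=2^k.\qedhere
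\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $g$ be a multiplier, $C$ its constant, and $u=\gamma^{-1}(\log|g|)$.
Choose $T>t_0$ with $Q_\gamma\ge C$ on $[T,\infty)$. On $A=\{u\ge T\}$ we
have $\vp(u+\log|g|)=\vp(u+\gamma(u))\ge C\vp(u)$. By the lemma,
\[
 \int_\T\Psi_\gamma(|g|)\,dm=\int_\T\vp(u)\,dm\le1+\vp(T).
\]
Hence $g\in\mH_{\Psi_\gamma}$. Applying this to the multiplier $g^n$ gives
$g\in\mH_{\Psi_\gamma^{[n]}}$.
\end{proof}

\begin{remark}\label{uniform}
The constant $C$ depends on $g$ but not on $\gamma$. So the proof shows
that $g\in\mH_{\Psi_\gamma}$ for every gauge with
$\liminf_{t\to\infty}Q_\gamma(t)>C$.
\end{remark}

{\bf Example.} Let $0<\alpha<1$, let $\vp_\alpha$ be strongly convex with
$\vp_\alpha(t)=e^{t^\alpha}$ for large $t$, and put
$\Phi_\alpha=\vp_\alpha\circ\log$. In \cite[Proposition 3.6]{H} the two
bounds for this space differ by a logarithmic term in the exponent. We can
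now see that the lower one is exact.

\begin{corollary}\label{model}
A function $g\in N^+$ is a multiplier of $\mH_{\Phi_\alpha}$ if and only if
\[
 \int_\T\exp\big(d\,(\log_+|g|)^{\alpha/(1-\alpha)}\big)\,dm<\infty
 \quad\text{for some }d>0.
\]
In particular, $\mult(\mH_{\Phi_{1/2}})=\bigcup_{p>0}H^p$.
\end{corollary}

\begin{proof}
For $\gamma_c(t)=ct^{1-\alpha}$ we have $Q_{\gamma_c}(t)\to e^{\alpha c}$.
Theorem \ref{lower} and Remark \ref{uniform} therefore give
$\mult(\mH_{\Phi_\alpha})=\bigcup_{c>0}\mH_{\Psi_{\gamma_c}}$. Finally,
$\vp_\alpha(\gamma_c^{-1}(x))=\exp\big((x/c)^{\alpha/(1-\alpha)}\big)$ for
large $x$.
\end{proof}

\section{Small multiplier algebras}\label{S4}

With constant functions $u$, Lemma \ref{glue} gives a necessary condition
for the existence of unbounded multipliers.

\begin{lemma}\label{unbounded}
If $\mH_\Phi$ has an unbounded multiplier, then
\[
 \sup_{x>0}\ \limsup_{t\to\infty}\frac{\vp(t+x)}{\vp(t)}<\infty .
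\]
\end{lemma}

\begin{proof}
Let $g$ be such a multiplier and $C$ its constant. For each $x>0$ the set
$A=\{\log|g|\ge x\}$ has positive measure, by \eqref{smirnov}. If $t\ge0$
is so large that $\vp(t)m(A)>1$, Lemma \ref{glue} with $u\equiv t$ forces
$\vp(t+x)<C\vp(t)$.
\end{proof}

By \cite[Theorem 4.2]{H}, for each $\beta>1$ the space defined by
$\exp((\log t)^\beta)$ lies in a Hardy-Orlicz space whose multiplier
algebra is $H^\infty$. This follows from the next statement, in which we
use Hartmann's piecewise affine function with different nodes.

\begin{proposition}\label{small}
There is a strongly convex $\vp$ with $\vp(t)\le t^3$ and
$\vp(t+2)\le e^2\vp(t)$ for $t\ge1$, such that
$\mult(\mH_\Phi)=H^\infty$.
\end{proposition}

\begin{proof}
Let $t_1=a_1=1$, $t_{n+1}=t_n+a_n$ and $a_{n+1}=a_n(1+a_n)$. Put $\vp=1$ on
$(-\infty,1]$ and $\vp(t)=a_n(1+t-t_n)$ on $[t_n,t_{n+1}]$. This function
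is continuous and its slopes increase to infinity, so it is strongly
convex. Since $a_{n+1}\le(1+a_n)^2\le t_{n+1}^2$, we have
$\vp(t)\le a_nt\le t^3$ on $[t_n,t_{n+1}]$. From $\vp'\le\vp$ we get
$\vp(t+x)\le e^x\vp(t)$ for $x\ge0$, so
$H^\infty\subset\mult(\mH_\Phi)$. By convexity
$\vp(t_n+x)\ge(1+x)\vp(t_n)$, so Lemma \ref{unbounded} excludes unbounded
multipliers.
\end{proof}

\section{Interpolation}\label{S5}

A sequence $\Lambda\subset\DD$ is \emph{free interpolating} for $\mH_\Phi$
if, whenever $f\in\mH_\Phi$ and $|b_\lambda|\le|f(\lambda)|$ for all
$\lambda\in\Lambda$, some $G\in\mH_\Phi$ satisfies $G(\lambda)=b_\lambda$
on $\Lambda$. For a Blaschke sequence, let $B_\lambda$ be the Blaschke
product with zeros $\Lambda\setminus\{\lambda\}$. The \emph{Carleson
condition} is $\inf_{\lambda\in\Lambda}|B_\lambda(\lambda)|>0$.

As in \cite{DS}, \cite[Example 9.2]{HMNT} and \cite{H}, our sequence
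consists of pairs of nearby points. To pay for their proximity we enlarge
$|f|$ on subsets of $\T$ that depend on $f$, so no multiplier is needed. We
write $\vp'$ for the right derivative of $\vp$.

\begin{theorem}\label{interp}
If $\liminf_{t\to\infty}\vp'(t)/\vp(t)=0$, then $\mH_\Phi$ has a free
interpolating sequence that fails the Carleson condition.
\end{theorem}

\begin{proof}
Choose $s_1<s_2<\cdots$ with $\vp'(s_n)\le2^{-n}\vp(s_n)$, and so large
that the numbers $\delta_n=1/\vp(s_n)$ satisfy $\delta_1\le1/4$ and
$\delta_{n+1}\le\delta_n/4$. By convexity,
\begin{equation}\label{flat}
 \vp(t+n)\le\vp(t)+n2^{-n}/\delta_n\qquad\text{for }t\le s_n-n.
\end{equation}
In particular $\vp(s_n-n)\ge1/(2\delta_n)$.

\emph{The sequence.} Let $\Lambda$ be the union of the pairs
$\Lambda_n=\{1-\delta_n,\,1-(1+1/n)\delta_n\}$. It is a Blaschke sequence.
For $0<b<a<1$, the pseudohyperbolic distance between $1-a$ and $1-b$ is
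$(a-b)/(a+b-ab)$. With $r=b/a$, this lies between $(1-r)/(1+r)$ and $1-r$.
For the two points of $\Lambda_n$ we have $r=n/(n+1)$, so the Carleson
condition fails. For a point of $\Lambda_n$ and a point of $\Lambda_k$ with
$k\ne n$, we have $r\le2^{-|n-k|}$. Hence
\begin{equation}\label{blaschke}
 |B_\lambda(\lambda)|\ge\frac{\kappa}{2n+1}\quad(\lambda\in\Lambda_n),
 \qquad\text{where }
 \kappa=\prod_{j\ge1}\Big(\frac{1-2^{-j}}{1+2^{-j}}\Big)^4>0.
\end{equation}

\emph{A majorant.} Let $f\in\mH_\Phi$ and $v=\log_+|f|$. Let $I_n$ be the
arc centered at $1$ with $m(I_n)=\delta_n$, and put
\[
 E_n=I_n\cap\{v\le s_n-n\},\qquad w=v+\sup_n n\chi_{E_n}.
\]
By \eqref{flat},
$\int_\T\vp(w)\,dm\le\int_\T\vp(v)\,dm+\sum_nn2^{-n}<\infty$. On
$I_n\setminus E_n$ we have $\vp(v)\ge1/(2\delta_n)$, while
$\int_{I_n}\vp(v)\,dm\to0$. So there is an $n_0$ with
$m(E_n)\ge\delta_n/2$ for $n\ge n_0$. For $\lambda\in\Lambda_n$ and
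$\zeta\in I_n$ we have $1-\lambda^2\ge\delta_n$ and
$|\zeta-\lambda|\le6\delta_n$, so the Poisson kernel is at least
$1/(36\delta_n)$. Together with \eqref{smirnov}, this gives
\begin{equation}\label{gain}
 P[w](\lambda)\ge\log|f(\lambda)|+n/72,
 \qquad\lambda\in\Lambda_n,\ n\ge n_0 .
\end{equation}

\emph{The interpolant.} For $M>0$ let $F=F_{\max(w,M)}$, which belongs to
$\mH_\Phi$ by \eqref{outer}. Consider
\[
 S(M)=\sum_{\lambda\in\Lambda}
 \frac{|f(\lambda)|}{|F(\lambda)B_\lambda(\lambda)|}.
\]
Each term tends to $0$ as $M\to\infty$, since $|F|\ge e^M$. By
\eqref{blaschke} and \eqref{gain}, the terms with $\lambda\in\Lambda_n$ and
$n\ge n_0$ are at most $(2n+1)e^{-n/72}/\kappa$, for every $M$. By
dominated convergence we can fix $M$ with $S(M)\le1$. If
$|b_\lambda|\le|f(\lambda)|$, then
\[
 h=\sum_{\lambda\in\Lambda}
 \frac{b_\lambda}{F(\lambda)B_\lambda(\lambda)}\,B_\lambda
\]
converges uniformly and $\|h\|_\infty\le1$. Thus $G=Fh$ belongs to
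$\mH_\Phi$, and $G(\lambda)=b_\lambda$ on $\Lambda$.
\end{proof}

\begin{corollary}\label{answer}
Suppose that $\mH_\Phi$ is contained in no $H^p$, $p>0$, or that it has an
unbounded multiplier. Then it has a free interpolating sequence that fails
the Carleson condition.
\end{corollary}

\begin{proof}
If Theorem \ref{interp} does not apply, then $\vp'\ge p\vp$ near infinity
for some $p>0$. Hence $\vp(t+x)\ge e^{px}\vp(t)$ for all large $t$ and all
$x\ge0$. This gives $\mH_\Phi\subset N^+\cap L^p=H^p$, and by Lemma
\ref{unbounded} all multipliers are bounded.
\end{proof}

The first alternative settles Questions 1 and 2 of \cite{H}. The second
contains \cite[Corollary 6.9]{H}, whose hypothesis is that
$\mH_\Psi\subset\mult(\mH_\Phi)$ for a strictly increasing, convex,
unbounded function $\Psi$. Indeed, for any unbounded $q\ge0$ in $L^1(\T)$,
the outer function with modulus $\Psi^{-1}(\Psi(1)+q)$ is an unbounded
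element of $\mH_\Psi$.

\begin{thebibliography}{HMNT}

\bibitem[AZ]{AZ}
J.~Appell and P.~P.~Zabrejko, \emph{Nonlinear superposition operators},
Cambridge University Press, Cambridge, 1990.

\bibitem[DS]{DS}
P.~L.~Duren and H.~S.~Shapiro, \emph{Interpolation in $H^p$ spaces},
Proc. Amer. Math. Soc. \textbf{31} (1972), 162--164.

\bibitem[G]{G}
J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press,
New York, 1981.

\bibitem[H]{H}
A.~Hartmann, \emph{Pointwise multipliers in Hardy-Orlicz spaces, and
interpolation}, Math. Scand. \textbf{106} (2010), 107--140. Statement
numbers and comparisons refer to the version arXiv:0710.5066.

\bibitem[HMNT]{HMNT}
A.~Hartmann, X.~Massaneda, A.~Nicolau and P.~Thomas, \emph{Interpolation in
the Nevanlinna class and harmonic majorants}, arXiv:math/0306093.

\bibitem[HK]{HK}
M.~Hasumi and S.~Kataoka, \emph{Remarks on Hardy-Orlicz classes},
Arch. Math. \textbf{51} (1988), 455--463.

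\bibitem[LT]{LT}
K.~Le\'snik and J.~Tomaszewski, \emph{Pointwise multipliers of Orlicz
function spaces and factorization}, arXiv:1605.08581.

\bibitem[Mu]{Mu}
J.~Musielak, \emph{Orlicz spaces and modular spaces}, Lecture Notes in
Mathematics 1034, Springer, Berlin, 1983.

\end{thebibliography}

\end{document}
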